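# Doomsday Equilibria without Determinization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a doomsday equilibrium of a multi-player game, every player wins, and no coalition can make a player lose unless all players lose. Chatterjee, Doyen, Filiot and Raskin proved that deciding the existence of such an equilibrium under imperfect information is ExpTime-complete for reachability, safety, Büchi, co-Büchi and parity objectives. Their upper bound relies on the determinization of $\omega$-automata and on Streett games.

We give an elementary proof of this theorem that treats the five classes of objectives together. We encode a strategy profile as one labelled tree, bound the number of bad events along its branches by a minimal-choice argument, and solve one safety game.

## 1 Introduction

Multi-player games on graphs model systems whose components have their own goals and their own private data. Under imperfect information, synthesis for such games is undecidable in general [13]. Doomsday equilibria, introduced in [1] with fair-exchange protocols in mind, are an exception: their existence is ExpTime-complete [1, Theorem 2]. This is the theorem that we reprove. (Numbering refers to the arXiv version of [1]. The perfect-information bounds of that paper are separate results and are not treated here.)

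The proof in [1] characterizes equilibrium outcomes by two conditions on observation sequences. It recognizes these conditions by automata, obtained through Safra-style determinization and through Streett games, and then searches a product of the automata.

Our starting point is that the strategies of different players need to be coordinated only along the agreed play. They can therefore be stored in one tree, with a common trunk and private branches.

**Example 1.** Suppose that the agreed play shows Alice the observations $a,b,c,\dots$ If she actually sees $a,b,d,e$, we write her history as $\#\,\#\,(\mathsf{Alice},d)\,(\mathsf{Alice},e)$, where $\#$ means "as expected". Histories in $\#^*$ are shared by all players. Every other history carries the name of its owner, so its action can be chosen without regard to the other players. □

The upper bound has three steps, which Table 1 compares with [1].

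1. *(Encoding.)* The existence of an equilibrium reduces in polynomial time to labelling one tree so that no path of a finite monitor takes infinitely many marked transitions.
2. *(Bound.)* If such a labelling exists, then there is one for which the number of marked transitions on every path is at most exponential.
3. *(Algorithm.)* The bounded problem is a safety game of exponential size.

| | Proof in [1] | This proof |
|---|---|---|
| Several players | two conditions on observation sequences | one tree |
| Infinite behaviour | determinization, by class of objectives | one argument on ranks |
| Algorithm | a Streett game per player, then Streett emptiness | one safety game |

*Table 1. The two proofs of the upper bound.*

We also include a direct proof of the lower bound. Apart from unions and intersections of Büchi automata, the only result we import is $\mathrm{APSpace}=\mathrm{ExpTime}$ [5].

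**Related work.** Treating an agreed play and its deviations within one two-player game is familiar from work on Nash equilibria [3,4].

Steps 2 and 3 follow the plan of the Safraless method of Kupferman and Vardi [10], in the counting form of [8,16]. That method avoids determinization in the algorithm, but obtains its bound from Safra's construction [15]. Thus the statement of our Lemma 3 is known, with a sharper bound. What we contribute to this step is a short direct proof.

That proof combines two older ideas. The first is to attach ordinals to a winning strategy and keep minimal representatives [7,17]; Kozen [9] obtained finite models for the $\mu$-calculus in this way, using well-quasi-orders. The second is a list ordered by age, as in the determinization procedures of Piterman [12] and of Löding and Pirogov [11]. Our types and their update closely resemble the ranked slices of [11]. The difference is that we read the order on states off a given winning strategy, so there is no deterministic automaton to construct or to prove correct.

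The lower bound uses the known hidden-cell simulation of alternating machines [6,14]; see [2] for safety objectives.

## 2 Doomsday Equilibria for Imperfect Information Games

This section recalls the model of [1].

**Game arena.** An $n$-player arena $G$ consists of:

- a finite set $S$ of states, partitioned into $S_1,\dots,S_n$, with an initial state $s_{\mathsf{init}}$;
- a finite set $\Sigma$ of actions and a transition function $\Delta:S\times\Sigma\to S$;
- for each Player $i$, a partition $O_i$ of $S$ into *observations*.

A play starts in $s_{\mathsf{init}}$. In a state $s\in S_i$, Player $i$ chooses an action $a$, and the play continues in $\Delta(s,a)$. We write $O_i(s)$ for the observation containing $s$, and extend this notation to sequences letter by letter. In [1] the players move in cyclic order. Our upper bound does not need this assumption, and our lower bound respects it.

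**Observation-based strategies.** Player $i$ sees the observation of each visited state, and his own actions at the rounds where he moves. When he has to move, he therefore knows which of the states so far were his. So we may split his observations and assume that each is contained in $S_i$ or disjoint from it. His earlier actions can be recomputed from his strategy.

Hence we regard a *strategy* as a function $\lambda_i:O_i^*\to\Sigma$. After a prefix $t_0\dots t_k$ with $t_k\in S_i$, it prescribes the action $\lambda_i(O_i(t_1\dots t_k))$. The fixed observation of $t_0$ is omitted. Let

$$\mathsf{Post}_i(t,a)=\begin{cases}\{\Delta(t,a)\}&\text{if }t\in S_i,\\ \{\Delta(t,b)\mid b\in\Sigma\}&\text{otherwise.}\end{cases}$$

The set $\mathsf{outcome}_i(\lambda_i)$ consists of the plays $t_0t_1\dots$ such that $t_{k+1}\in\mathsf{Post}_i(t_k,\lambda_i(O_i(t_1\dots t_k)))$ for all $k$. A profile $\Lambda=(\lambda_1,\dots,\lambda_n)$ produces a single play, $\mathsf{outcome}(\Lambda)$.

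**Winning objectives.** Player $i$ has an objective $\varphi_i\subseteq S^\omega$. For $T\subseteq S$, the objectives $\mathsf{reach}(T)$, $\mathsf{safe}(T)$, $\text{Büchi}(T)$ and $\text{coBüchi}(T)$ ask that the play be in $T$ at least once, always, infinitely often, and from some point on, respectively. A *parity* objective assigns a natural number, its priority, to each state. It asks that the least priority seen infinitely often be even. Objectives need not be observable.

**Doomsday equilibria.** Define the sets of *bad* plays

$$B_0=\bigcup_{j=1}^n\overline{\varphi_j},\qquad B_i=\overline{\varphi_i}\cap\bigcup_{j=1}^n\varphi_j\quad(1\le i\le n).$$

A profile $\Lambda$ is a *doomsday equilibrium* (DE) if

1. $\mathsf{outcome}(\Lambda)\notin B_0$, that is, all players win; and
2. $\mathsf{outcome}_i(\lambda_i)\cap B_i=\emptyset$ for $1\le i\le n$, that is, whenever Player $i$ follows $\lambda_i$ and loses, all players lose.

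The upper bound uses only the following property of the objectives.

**Lemma 1.** *Nondeterministic Büchi automata $A_0,\dots,A_n$ recognizing $B_0,\dots,B_n$ can be constructed in polynomial time.*

*Proof.* For reachability and safety, an automaton that remembers one bit recognizes the objective or its complement. Büchi and co-Büchi objectives are parity objectives, and so is the complement of a parity objective. For parity, the automaton guesses an even priority $e$ and a position. It checks that from there on $e$ occurs infinitely often and no smaller priority occurs. Each $B_i$ is obtained from these languages by a union and at most one binary intersection, both of which have polynomial cost. □

## 3 Complexity of DE for Imperfect Information Games

**Theorem 1.** *Deciding whether an $n$-player arena with imperfect information has a DE is ExpTime-complete for each of the following classes of objectives: reachability, safety, Büchi, co-Büchi, and parity. The number $n$ is part of the input, and hardness holds already for $n=2$.*

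**Monitors and plans.** A *monitor* consists of a finite set $Q$ of states, a set $I\subseteq Q$ of initial states, finite sets $\Sigma$ of actions and $X$ of *signals*, and a set $E\subseteq Q\times\Sigma\times X\times Q$ of transitions, some of which are *marked*.

A *plan* is a function $f:X^*\to\Sigma$. An *$f$-path* is a finite or infinite sequence $q_0x_1q_1x_2\dots$ such that $q_0\in I$ and, at every step,

$$(q_k,\ f(x_1\dots x_k),\ x_{k+1},\ q_{k+1})\in E.$$

Its *signal word* is $x_1x_2\dots$ The plan $f$ is *winning* if no $f$-path takes infinitely many marked transitions. It is *$N$-bounded* if no $f$-path takes more than $N$ of them. (In other terms, a monitor is a universal co-Büchi tree automaton. We use no result about such automata.)

**From equilibria to plans.** We first formalize Example 1.

**Lemma 2.** *From an arena and its objectives one can construct, in polynomial time, a monitor that has a winning plan iff there is a DE.*

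*Proof.* To treat the two conditions of a DE alike, we add a fictitious Player 0 with $S_0=S$ and $O_0=\{S\}$. He is not part of any profile, and serves only to give a meaning to $\mathsf{Post}_0$ and $\mathsf{outcome}_0$. The set of signals is

$$X=\{\#\}\cup\{(i,o)\mid 0\le i\le n,\ o\in O_i\}.$$

*Plans encode profiles.* A plan $f$ defines a *main play* $s_0s_1\dots$ by $s_0=s_{\mathsf{init}}$ and $s_{k+1}=\Delta(s_k,f(\#^k))$. The *code* of a word $w=o_1\dots o_k\in O_i^*$ is

$$c_i(w)=\#^\ell\,(i,o_{\ell+1})\dots(i,o_k),$$

where $\ell$ is the length of the longest common prefix of $w$ and $O_i(s_1s_2\dots)$. Put $\lambda_i^f=f\circ c_i$.

Along the main play all codes lie in $\#^*$, so the owner of $s_k$ plays $f(\#^k)$. Thus the main play is the outcome of $(\lambda^f_1,\dots,\lambda^f_n)$. It is also the only element of $\mathsf{outcome}_0(\lambda_0^f)$. This profile is therefore a DE iff

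$$\mathsf{outcome}_i(\lambda_i^f)\cap B_i=\emptyset\quad\text{for all }0\le i\le n.\tag{1}$$

Conversely, let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be any profile. Define $f(\#^k)$ as the action played at step $k$ of $\mathsf{outcome}(\Lambda)$. This makes $\mathsf{outcome}(\Lambda)$ the main play, and so fixes the codes. A code $c_i(w)\notin\#^*$ determines both $i$ and $w$. We may thus set $f(c_i(w))=\lambda_i(w)$ for all such codes with $i\ge1$, and define $f$ arbitrarily elsewhere.

Now $\lambda_i^f$ can differ from $\lambda_i$ only on words $O_i(s_1\dots s_k)$ with $s_k\notin S_i$. After such observations it is not Player $i$'s turn, so these values are never used. Hence a DE exists iff some plan satisfies (1).

*A monitor checks (1).* Its states are the tuples $(i,s,t,u)$, where

- $i\in\{0,\dots,n\}$ is the player being tested;
- $s$ is the current state of the main play, or $\bot$ once Player $i$ has seen something unexpected;
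- $t$ is the current state of the play being tested;
- $u$ is a state of the automaton $A_i$ of Lemma 1.

The initial states are the tuples $(i,s_{\mathsf{init}},s_{\mathsf{init}},u)$ with $u$ initial in $A_i$. For every action $a$, every $t'\in\mathsf{Post}_i(t,a)$ and every transition $u\xrightarrow{t}u'$ of $A_i$, the monitor has a transition from $(i,s,t,u)$ with action $a$:

- with signal $\#$ to $(i,\Delta(s,a),t',u')$, if $s\ne\bot$ and $O_i(t')=O_i(\Delta(s,a))$;
- with signal $(i,O_i(t'))$ to $(i,\bot,t',u')$, otherwise.

The transition is marked iff $u$ is accepting. This monitor has polynomial size.

Consider an $f$-path with first component $i$ and third components $t_0,\dots,t_k$. By induction on $k$, its signal word is $h=c_i(O_i(t_1\dots t_k))$, and its current second component is $s_k$ if $h=\#^k$ and $\bot$ otherwise. The next action is therefore $f(h)=\lambda_i^f(O_i(t_1\dots t_k))$.

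It follows that the infinite $f$-paths correspond exactly to the choices of an index $i$, a play in $\mathsf{outcome}_i(\lambda_i^f)$, and a run of $A_i$ on that play. The path takes infinitely many marked transitions iff the run is accepting. So $f$ is winning iff (1) holds. □

**From winning plans to bounded plans.** The next lemma takes the place of determinization.

**Lemma 3.** *If a monitor with $m$ states has a winning plan, then it has an $N$-bounded plan for $N=m\,2^{m^2}$.*

*Proof.* Let $f$ be winning. We construct a winning plan $g$ with at most $2^{m^2}$ memory states.

*Ranks.* For $h\in X^*$, let $K_h$ be the set of last states of the $f$-paths with signal word $h$. Consider the graph whose vertices are the pairs $(h,q)$ with $q\in K_h$. It has an edge $(h,q)\to(hx,q')$ for each transition $(q,f(h),x,q')$, marked if that transition is marked.

Write $v\succ v'$ if some path from $v$ to $v'$ contains a marked edge. Since $f$ is winning, there is no infinite chain $v_0\succ v_1\succ\cdots$. So we can define ordinals by $r(v)=\sup\{r(v')+1\mid v\succ v'\}$. Writing $r_h(q)$ for $r(h,q)$, we have:

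> **(R)** If $q\in K_h$ and $(q,f(h),x,q')\in E$, then $q'\in K_{hx}$ and $r_{hx}(q')\le r_h(q)$. The inequality is strict if the transition is marked.

*Records.* A *record* is a pair $(h,\alpha)$, where $\alpha=(\alpha_1,\dots,\alpha_k)$ lists the values of $r_h$ without repetition, in any order. Its *type* is the list of sets

$$(D_1,\dots,D_k),\qquad D_i=\{q\in K_h\mid r_h(q)\le\alpha_i\}.$$

A type is a list of at most $m$ nonempty subsets of $Q$, so there are at most $2^{m^2}$ types. Since $K_h=\bigcup_i D_i$, and $\alpha_i<\alpha_\ell$ iff $D_i\subsetneq D_\ell$, we have:

> **(T)** The type determines $K_h$, the length of the list, and the truth of all comparisons $r_h(q)\le\alpha_i$ and $\alpha_i<\alpha_\ell$.

For each type that occurs, choose a record of that type whose list is lexicographically least, and call it the *leader* of the type. It exists because the lexicographic order well-orders the lists of ordinals of a given length.

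*The plan $g$.* The memory states of $g$ are the leaders. It starts in the leader of the type of some record $(\varepsilon,\alpha)$. In memory state $(h,\alpha)$ it plays $f(h)$. On signal $x$ it updates its memory in two steps.

- **Move.** Replace $h$ by $hx$. Round each entry of $\alpha$ down to the largest value of $r_{hx}$ that does not exceed it. Delete the entries that have no such value, and those that now repeat an earlier entry. Append the missing values of $r_{hx}$ in increasing order.
- **Jump.** Replace the resulting record by the leader of its type.

For instance, if $r_{hx}$ takes the values $2,6,7$, then the list $(5,9,3,8)$ is rounded to $(2,7,2,7)$, and the move produces $(2,7,6)$.

*The plan $g$ is winning.* Suppose that some $g$-path takes infinitely many marked transitions. Following it together with the memory gives an infinite sequence of *stages* $(h,\alpha,q)$. Moves, during which $q$ takes one transition of the path, alternate with jumps, which leave $q$ unchanged. By (R) and (T), $q\in K_h$ at every stage. Call $r=r_h(q)$ the *current rank*.

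Let $j\ge0$ be the largest number such that, from some stage on, the list always has at least $j$ entries and none of its first $j$ entries is deleted. From then on, neither moves nor jumps increase $(\alpha_1,\dots,\alpha_j)$ lexicographically. So this tuple is eventually constant.

After that, an inequality $r\le\alpha_\ell$ with $\ell\le j$ stays true once it is true, by (R) for moves and by (T) for jumps. Hence

$$\gamma=\min\big(\{\alpha_\ell\mid \ell\le j,\ r\le\alpha_\ell\}\cup\{\infty\}\big)$$

is eventually constant as well, where $\infty$ lies above all ordinals. We discard the stages before this happens.

Call a position $i$ of the list *low* if $r\le\alpha_i<\gamma$. By the definition of $\gamma$, every low position is at least $j+1$. We make three observations.

(a) *After a marked transition, some position is low.* By (R) the new rank is smaller than the old one, hence smaller than $\gamma$, and it occurs in the new list.

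(b) *A jump does not change the set of low positions.* This follows from (T), since $\gamma$ is either $\infty$ or the entry at a fixed position.

(c) *If $i$ is low before a move, then some $i'\le i$ is low after it, with $i'<i$ if entry $j+1$ is deleted.* The new rank $r'$ satisfies $r'\le r\le\alpha_i$, so $\alpha_i$ is rounded to a value in $[r',\alpha_i]$. The first occurrence of this value is kept, and its position is low. Either that occurrence comes before $i$, or entry $i$ itself survives and is shifted left by every deletion before it.

By (a)–(c), from some stage on a low position always exists, and the least one never increases. So the list always has at least $j+1$ entries. Moreover, the least low position decreases whenever entry $j+1$ is deleted, so this happens only finitely often. This contradicts the maximality of $j$. Thus $g$ is winning.

*The plan $g$ is $N$-bounded.* There are at most $N$ pairs consisting of a leader and a monitor state. If a $g$-path took more than $N$ marked transitions, two of them would start from the same pair. Repeating forever the segment from the first of them up to the second would give a $g$-path with infinitely many marked transitions. □

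The ordinals serve only to prove the bound. The algorithm computes neither ranks nor records.

**Lemma 4 (ExpTime membership).** *The existence of a DE can be decided in exponential time.*

*Proof.* Take the monitor of Lemma 2, with $m$ states, and let $N=m\,2^{m^2}$. Bounded plans are winning, so by Lemma 3 it suffices to decide whether an $N$-bounded plan exists.

We use vectors $v:Q\to\mathbb N\cup\{-\infty\}$. Let $v_0$ be $0$ on $I$ and $-\infty$ elsewhere. Define

$$\mathsf{next}(v,a,x)(q')=\max\{v(q)+\mu(e)\mid e=(q,a,x,q')\in E\},$$

where $\mu(e)$ is $1$ if $e$ is marked and $0$ otherwise, and $\max\emptyset=-\infty$. A plan $f$ determines vectors $v_\varepsilon=v_0$ and $v_{hx}=\mathsf{next}(v_h,f(h),x)$. By induction, $v_h(q)$ is the largest number of marked transitions on an $f$-path with signal word $h$ that ends in $q$.

Start with the set of all vectors whose entries are at most $N$. Repeatedly remove a vector $v$ if there is no action $a$ such that $\mathsf{next}(v,a,x)$ is in the current set for every $x$. Let $W$ be the final set.

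If $f$ is $N$-bounded, none of its vectors $v_h$ is ever removed, so $v_0\in W$. Conversely, if $v_0\in W$, then always choosing an action that keeps the next vector in $W$ defines an $N$-bounded plan.

There are $(N+2)^m=2^{O(m^3)}$ vectors, and $m$ is polynomial in the input. So $W$ is computed in exponential time. □

**Lower bound.** One reduction covers the five classes.

**Lemma 5 (ExpTime-hardness).** *For each of the five classes of objectives, the existence of a DE is ExpTime-hard with two players who move alternately.*

*Proof.* Every language in ExpTime is accepted by a one-tape alternating Turing machine using polynomial space [5]. As usual, we assume that all computations halt, that the initial control state is not halting, and that every non-halting control state has two transitions for each tape symbol, numbered 1 and 2. Fix such a machine and an input, with space bound $L$.

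Player 2 first chooses a cell $z\in\{1,\dots,L\}$. From then on, the arena stores $z$, the content $b$ of cell $z$, the control state $q$, the head position $y$, and the number of the last transition applied. Initially $b,q,y$ are as in the initial configuration. A machine step takes two turns.

1. Player 1 announces a tape symbol $c$ and a number $e\in\{1,2\}$. If $y=z$ and $c\ne b$, the play enters $\mathsf{Lose}$. Otherwise $(c,e)$ is stored for the next turn.
2. Player 2 chooses $e'\in\{1,2\}$. The transition for $(q,c)$ with number $e$ is applied if $q$ is existential, and the one with number $e'$ if $q$ is universal. It updates $q$ and $y$, and also $b$ if the head was on $z$. The play enters $\mathsf{Lose}$ if the head leaves the $L$ cells or the machine rejects. Otherwise, it enters $\mathsf{Win}$ if the machine accepts.

Both $\mathsf{Win}$ and $\mathsf{Lose}$ are absorbing cycles of two states, one for each player, entered so that turns alternate. An action that has no meaning in a state is treated as a fixed meaningful one. Player 2 observes everything, and Player 1 observes everything except $z$ and $b$. The arena is computable in polynomial time.

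If the machine accepts, Player 1 can force $\mathsf{Win}$. He tracks the configuration from the transitions he observes, announces the true symbols, and picks accepting existential transitions.

Conversely, suppose that a strategy of Player 1 always avoids $\mathsf{Lose}$. As long as his announcements are true, his observations do not depend on $z$. So a first false announcement, made with the head on cell $y$, would also be made in the play where Player 2 chooses $z=y$ and the same transitions. That play would enter $\mathsf{Lose}$. Hence all announcements are true, and the strategy resolves the existential choices so that no computation rejects. Since all computations halt, the machine accepts.

Let $\varphi_1$ be any of $\mathsf{reach}(\mathsf{Win})$, $\mathsf{safe}(S\setminus\mathsf{Lose})$, $\text{Büchi}(\mathsf{Win})$, $\text{coBüchi}(\mathsf{Win})$, or the parity objective with priority 0 on $\mathsf{Win}$ and 1 elsewhere. Each contains all plays that enter $\mathsf{Win}$ and none that enters $\mathsf{Lose}$. Let $\varphi_2=S^\omega$, which belongs to all five classes.

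Then $B_2=\emptyset$ and $B_0=B_1=\overline{\varphi_1}$. So a DE exists iff Player 1 has a strategy with $\mathsf{outcome}_1(\lambda_1)\subseteq\varphi_1$. By the above, this holds iff the machine accepts. □

Lemmas 4 and 5 together prove Theorem 1.

## 4 Conclusion

The ExpTime upper bound for doomsday equilibria under imperfect information follows from a polynomial encoding, a minimal-choice argument, and one greatest fixed point. We have made no attempt to optimize the polynomial in the exponent.

Since the objectives enter the upper bound only through Lemma 1, different players may have objectives from different classes. The same proof applies whenever each objective and its complement are given by nondeterministic Büchi automata. In particular, the exponential translation of LTL into such automata [18] recovers the 2ExpTime bound for LTL objectives stated in [1].
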